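\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ph}{\widehat{\mathbb P}}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\Nt}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\sh}{\mathsf s}
\newcommand{\eps}{\varepsilon}

\title[Self-intersections in $\Z$-extensions]{Self-intersections in $\Z$-extensions: optimal Brownian approximation and infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of self-intersections, up to time $t$, of the $\Z$-periodic Lorentz gas and of the geodesic flow on a $\Z$-cover of a compact negatively curved surface. For finite horizon and for the geodesic flow, we approximate this number, of order $t^{3/2}$, by a Brownian self-intersection local time with an error $O(t)$ in every $L^p$. We show that this error cannot be improved. We also prove a functional limit theorem and a law of the iterated logarithm with no assumption on the horizon.
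\end{abstract}

\maketitle

\section{Introduction}

Let a particle move at unit speed in a $\Z$-periodic domain $\R_0$, and let $q_t$ be its position. We consider the Lorentz gas in a tube and the geodesic flow on a $\Z$-cover of a compact negatively curved surface, and we study
$$
\Nt_t:=\#\{(s,u):0\le s<u\le t,\ q_s=q_u\}.
$$
Let $\D$ generate the $\Z$-action, let $A$ be the area of $\R_0/\D$, and let $\m$ be the Liouville probability measure on the unit tangent bundle of $\R_0/\D$. Fix a smooth function $X$ on $\R_0$ with $X\circ\D=X+1$ and put $X_t:=X(q_t)-X(q_0)$. Set $b_t:=\sqrt{t\log t}$ for a Lorentz gas in which the variation of $X$ along free flights is unbounded, and $b_t:=\sqrt t$ in all other cases. Under $\m$, the variable $X_t/b_t$ converges in law to a centred Gaussian of variance $\sigma^2>0$. In the first case this is the theorem of Sz\'asz and Varj\'u \cite{SV}; see \cite{CD} and \cite[Section 1]{PT} for the flow. For a Brownian motion $B$ of variance $\sigma^2$, with occupation density $L_t(x)$, we write
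$$
\alpha_t:=\int_\RR L_t(x)^2\,dx .
$$

On a compact negatively curved surface, Lalley \cite{La} described the growth of $\Nt_t$, of order $t^2$, and its fluctuations. For the planar Lorentz gas with finite horizon, P\`ene \cite{Pe} proved that $\Nt_t/(t\log t)$ converges almost surely. The closest result to ours is that of Phalempin \cite{Pha}. For the tube with finite horizon and for the geodesic flow, he proved that $(t^{-3/2}\Nt_{ts})_s$ converges strongly in distribution\footnote{That is, in distribution under every probability measure absolutely continuous with respect to the Liouville measure.} to a multiple of $(\alpha_s)_s$. That theorem gives neither a rate nor almost sure information. In infinite horizon, limit theorems are known for the local time in given cells \cite{Pe2}, but we know of none for self-intersections.

Our first result replaces convergence in distribution by a pathwise approximation.

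\begin{thm}\label{thmA}
Consider the $\Z$-periodic Lorentz gas with finite horizon, or the geodesic flow on a $\Z$-cover, with initial law $\m$. On an enlarged probability space there is a Brownian motion $B$ of variance $\sigma^2$ such that, for some $C>0$ and all $p,t\ge1$,
$$
\Big\|\sup_{s\le t}\Big|\Nt_s-\frac{\alpha_s}{\pi A}\Big|\,\Big\|_p\le Cp^C\,t .
$$
Moreover, almost surely and for every $\eps>0$,
$$
\Nt_t=\frac{\alpha_t}{\pi A}+O\big(t(\log\log t)^C\big),\qquad X_t=B_t+O(t^{1/4+\eps}).
$$
\end{thm}

In particular, $t^{-3/2}\Nt_t$ converges at speed $t^{-1/2}$ in every Wasserstein distance. Both this speed and the error $O(t)$ are optimal in the class of systems considered, whatever the coupling.

\begin{thm}\label{thmB}
Fix a $\Z^2$-periodic configuration of obstacles in the plane, with finite horizon. There are an integer $b\ge1$ and $c>0$ such that, for every large integer $k$, the Lorentz gas in the tube $\RR\times(\RR/kb\Z)$ satisfies
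$$
\liminf_{t\to\infty}\frac1t\Big(\E_\m[\Nt_t]-\frac{\E[\alpha_t]}{\pi A}\Big)\ge c\log k .
$$
\end{thm}

The third result removes the finite horizon assumption.

\begin{thm}\label{thmC}
Consider a $\Z$-periodic Lorentz gas with arbitrary horizon, or the geodesic flow on a $\Z$-cover. As $t\to\infty$, the process $(b_tt^{-2}\Nt_{ts})_{s\ge0}$ converges strongly in distribution to $(\alpha_s/(\pi A))_{s\ge0}$, for the topology of locally uniform convergence. Moreover,
$$
\limsup_{t\to\infty}\frac{b_t\,\Nt_t}{t^2\sqrt{\log\log t}}=\frac1{\pi A\sigma}\sqrt{\frac23}\qquad\text{almost everywhere.}
$$
\end{thm}

So a corridor leading to infinity in the tube changes the order of $\Nt_t$ to $t^{3/2}/\sqrt{\log t}$. The iterated logarithm keeps its classical form, although the position then obeys only a generalized law \cite{BT}. Counting ordered pairs $(s,u)$, as in the introduction of \cite{Pha}, doubles the constant to $2/(\pi A)$. We do not claim that the lower bound of Theorem \ref{thmB} holds for every table, nor that the power of $\log\log t$ in Theorem \ref{thmA} is optimal.

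We first cut the trajectory into blocks coded by independent letters. This regeneration idea is due to Zweim\"uller \cite{Zw} and Korepanov \cite{Ko}. As in \cite{La}, we then expand the intersection number of two blocks over finite windows and use Hoeffding's decomposition. The main new step, Theorem \ref{thmG}, compares any such two-block sum with the number of self-intersections of a random walk, up to an error $O(n)$. We apply it both to the trajectory and to a Brownian path cut by Skorokhod's embedding. This embedding is a classical tool for local times, but their individual errors are of order $n^{1/4}$ \cite{CH}. Summing those errors would give $n^{5/4}$ instead of $n$.

Section \ref{secex} describes the models and their coding. Section \ref{secgen} states the general estimate, Section \ref{secapp} applies it to intersections, and Section \ref{secpfG} proves it. Theorems \ref{thmA} and \ref{thmC} are proved in Section \ref{secpfAC}, and Theorem \ref{thmB} in Section \ref{secpfB}. The appendix treats random walks.

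Throughout, $c$ and $C$ are positive constants depending only on the model. In $L^p$ estimates, $x\lesssim y$ means $x\le Cp^Cy$.

\section{Examples}\label{secex}

\subsection{The one-dimensional Lorentz gas}
Take a nonempty, locally finite, $\Z^2$-periodic family of convex obstacles in the plane. They have disjoint closures and $C^3$ boundaries of nonvanishing curvature. The domain $\R_0$ is the complement of their image in $\RR\times(\RR/\Z)$, reflections are elastic, and $\D$ is the translation by $(1,0)$. Tubes of any integer width reduce to this case by scaling. The free flight $\tau$ is bounded below. The horizon is finite if $\tau$ is bounded above. In all cases $\tau\in L^p$ for $p<2$, with respect to the collision measure \cite{SV}. The flow on every compact quotient of the periodic table is ergodic \cite{Si}.

\subsection{The geodesic flow on a $\Z$-cover}
Here $\R_0$ is a connected $\Z$-cover of a compact oriented negatively curved $C^3$ surface, as in \cite{Pha}, and $\D$ generates the deck group. The geodesic flow on each $\R_0/\D^q$ is ergodic.

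In both models we write $\varphi_t$ for the flow. By the \emph{bounded case} we mean the finite horizon Lorentz gas or the geodesic flow. Replacing $\D$ by $\D^q$ turns $A,X,\sigma,\alpha$ into $qA,X/q,\sigma/q,q\alpha$, so it does not affect our statements.

\subsection{Coding by independent blocks}

\begin{prop}\label{coding}
After replacing $\D$ by a power, there are a countable probability space $\A$ and maps $\xi:\A\to\Z$, $\rho:\A\to[1,\infty)$ with the following property. On a full measure invariant subset of the product space $(\Omega,\PP)=\A^\Z$, with shift $\sh$, there are a function $r$ and a map $x$ into a compact subset of $T^1\R_0$ such that:
\begin{itemize}
\item[(a)] $\varphi_{r(\omega)}x(\omega)=\D^{\xi(\omega_0)}x(\sh\omega)$, with $0<r_0\le r(\omega)\le\rho(\omega_0)$ and $|\xi|\le\rho$.
\item[(b)] With $\bar r:=\E r$, we have $\E\int_0^rf(\varphi_sx)\,ds=\bar r\int f\,d\m$ for all bounded $\D$-invariant $f$.
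\item[(c)] The path $\gamma(\omega)$ followed from $x(\omega)$ during $[0,r(\omega))$ consists of at most $\rho(\omega_0)$ geodesic segments. There is $\beta\in(0,1)$ such that, if $\omega$ and $\omega'$ agree on $[-m,m]$, then $\gamma(\omega)$ and $\gamma(\omega')$ have equally many segments. They also have lifts to the universal cover of the ambient surface whose corresponding vertices are $C\beta^m$-close. In particular, $|r(\omega)-r(\omega')|\le C\rho(\omega_0)\beta^m$.
\item[(d)] $\|\rho\|_p\lesssim1$ in the bounded case, and $\rho\in L^p$ for all $p<2$ in general. If $b_t=\sqrt t$, then $\xi\in L^2$.
\item[(e)] $\E\xi=0$, and $\xi$ takes every integer value with positive probability.
\end{itemize}
The same holds for the planar Lorentz gas, with $\Z^2$ in place of $\Z$, after replacing the period lattice by a sublattice of finite index.
\end{prop}

\begin{proof}
We start from the classical coding. It provides a countable alphabet $\A_0$ and a mixing invariant probability $\mu$ on $\A_0^\Z$ for which (a)--(d) hold. The conditional probabilities $g(a|z)$ of a letter $a$ given the future $z$ are positive, and $\log g(a|\cdot)$ is $c_0$-Lipschitz for every $a$. Here two futures are at distance $\beta^k$ if they share exactly their first $k$ letters.

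For the geodesic flow, this coding is the first return to one rectangle of the Bowen--Ratner coding \cite{Bo,Ra}. For the Lorentz gas it is the base of the Young tower \cite{Yo,Ch}. There a letter determines the sequence of obstacles met in the plane, and the number $R$ of these collisions has exponential tails; see \cite[Section 2]{MPT}. One can take $\rho\le Cr$. In infinite horizon, (d) follows from H\"older's inequality: for $p<p'<2$,
$$
\|r\|_p\le C\sum_i\mu(R>i)^{1/p-1/p'}\|\tau\|_{p'}<\infty,
$$
and $|\xi|\le CR$ when $b_t=\sqrt t$.

\emph{Regeneration} (compare \cite{Zw,Ko}). Let $\mu^+$ be the one-sided marginal of $\mu$. Choose $c_1$ with $c_2:=c_0+\beta c_1<c_1$. Let $\mathcal C$ be the set of probability densities with respect to $\mu^+$ whose logarithm is $c_1$-Lipschitz.

If a sequence has density $h\in\mathcal C$, its first letter is $a$ with positive probability at most $e^{c_1}\mu([a])$. Given this letter, the rest has a density $\hat h$ proportional to $g(a|\cdot)h(a\,\cdot)$. So $\log\hat h$ is $c_2$-Lipschitz and $\hat h\ge e^{-c_2}$. Fix $\epsilon>0$ so small that $c_2\le c_1(1-\epsilon e^{c_2})$. Then $\hat h=\epsilon+(1-\epsilon)h'$ with $h'\in\mathcal C$.

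Starting from $h=1$, we can therefore make a cut after each letter with probability $\epsilon$, so that after a cut the rest has law $\mu^+$ independently of what precedes. This writes a $\mu^+$-distributed sequence as a concatenation of i.i.d.\ finite words, and every word has positive probability.

Let $\A$ be the set of words, and define $\xi,\rho,r$ by summing over letters. For any function $f\ge0$ of one letter, its sum over a word has $L^p$ norm at most
$$
\sum_{i\ge0}\big(e^{c_1}(1-\epsilon)^i\big)^{1/p}\|f\|_p\le Cp\|f\|_p .
$$
This gives (d). Concatenating the words of $\omega\in\Omega$ and averaging over the shifts inside $\omega_0$ gives an ergodic invariant measure on $\A_0^\Z$. It equals $\mu$, because $\PP$-almost every concatenation is forward generic for both. So (a)--(c) pass to words.

\emph{The values of $\xi$.} We treat $\Z^d$, $d=1,2$. The derivative of $X_t$ is odd in the velocity, so it has mean zero, and (a), (b) give $\E\xi=0$.

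Let $G$ be the group generated by the values of $\xi$, and let $G'\supset G$ have finite index in $\Z^d$. The finite measure $\E\int_0^r\delta_{\varphi_sx}\,ds$ projects to an invariant absolutely continuous measure on the quotient by $G'$. By ergodicity, this projection is a multiple of the Liouville measure. A fixed finite measure cannot be equidistributed over arbitrarily many cells, so $G$ has finite index. Taking $G'=G$ shows that (b) remains true when we replace $\Z^d$ by $G$.

Finally, the values of $\xi$ form a semigroup, since all words occur. It lies in no half-space because $\E\xi=0$, hence it is the group $G$.
\end{proof}

Write $\xi_k=\xi(\omega_k)$, $\rho_k=\rho(\omega_k)$, $S_n=\sum_{0\le k<n}\xi_k$ and $t_n=\sum_{0\le k<n}r\circ\sh^k$. During $[t_k,t_{k+1})$ the orbit of $x(\omega)$ follows the \emph{block} $\D^{S_k}\gamma(\sh^k\omega)$.

Let $\Ph$ be the law $\bar r^{-1}\,d\PP\,du$ on $\{(\omega,u):0\le u<r(\omega)\}$. By (b), $\varphi_ux(\omega)$ has law $\m$ under $\Ph$. In the bounded case, Cauchy--Schwarz transfers $L^{2p}(\PP)$ bounds to $L^p(\Ph)$.

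\begin{lem}\label{clock}
\textup{(i)} In the bounded case, $\|\max_{n\le N}|t_n-n\bar r|\|_p\lesssim\sqrt N$. In general, $t_n-n\bar r=O(n^{1/2+\eps})$ almost surely.

\textup{(ii)} On an extension of $\Ph$ there is an integer $J$ with exponential tails such that $S'_n:=S_{J+1+n}-S_{J+1}$ has the law of $(S_n)$ under $\PP$.
\end{lem}

\begin{proof}
(i) Write $r-\bar r$ as the telescoping sum of the differences of its conditional expectations given $\omega_{-m},\dots,\omega_m$. The $m$-th term is centred and has norm at most $C\beta^m\|\rho\|_p$. Its Birkhoff sum splits into $2m+1$ sums of i.i.d.\ variables. Burkholder's and Doob's inequalities give the first claim, and the bound $C_pN^{1/p}$ for $1<p<2$ in general. Borel--Cantelli along powers of $2$ gives the second claim.

(ii) Let $f_m(\omega)$ be the infimum of $r/\bar r$ over the sequences that agree with $\omega$ on $[-m,m]$, and let $f_{-1}=0$. Given $\omega$, set $J=m$ with probability $(f_m-f_{m-1})\bar r/r$. On $\{J=m\}$ the law of $\omega$ is $(f_m-f_{m-1})\PP$, and this density does not involve the letters after $m$. Moreover, $\Ph(J>m)=\E[r/\bar r-f_m]\le C\beta^m$.
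\end{proof}

\section{General results}\label{secgen}

In this section and in Section \ref{secpfG}, $(\omega_k)_{k\in\Z}$ is any i.i.d.\ sequence and $\xi$ is any function satisfying (e). Set
$$
V_n:=\#\{0\le j<k<n:S_j=S_k\}.
$$
Fix $m\ge0$, put $H=2m+1$, and consider the windows $W_j=(\omega_{j-m},\dots,\omega_{j+m})$. For $k\ge j+H$, let $Y_{j,k}:=S_{k-m}-S_{j+m+1}$. The variables $W_j$, $Y_{j,k}$ and $W_k$ are independent.

A \emph{kernel of radius $m$} is a real function $h(w,w',y)$ of two windows and an integer. With $W,W'$ independent windows, define
$$
U_n(h):=\sum_{0\le j,\ j+H\le k<n}h(W_j,W_k,Y_{j,k}),\qquad \bar h:=\sum_y\E\,h(W,W',y),
$$
$$
\|h\|_{(p)}:=\Big\|\sum_y|h(W,W',y)|\Big\|_p+\E\sum_y|y|\,|h(W,W',y)| .
$$

\begin{thm}\label{thmG}
Let $N\ge2$ and $\Delta_N(h):=\max_{n\le N}|U_n(h)-\bar hV_n|$.
\begin{itemize}
\item[(i)] If $\|\xi\|_p\lesssim1$ for all $p$, then $\|\Delta_N(h)\|_p\lesssim HN\|h\|_{(p)}$ for all $p\ge4$.
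\item[(ii)] In all cases, $\|\Delta_N(h)\|_2\le CHN(\log N)^2\|h\|_{(2)}$.
\end{itemize}
The constants depend only on the law of $\xi$.
\end{thm}

No regularity is required of $h$. This matters because intersection numbers are discontinuous.

\section{Application: Lorentz gas and geodesic flows}\label{secapp}

For almost every orbit, all coincidences $q_s=q_u$ are transversal crossings that occur away from collisions. For the geodesic flow, any other coincidence forces the geodesic to be closed. For the Lorentz gas, it forces two collisions at the same point. By dispersion, only countably many directions at a given boundary point lead back to that point.

Let $K(\omega,\omega',z)$ be the number of transversal crossings of $\gamma(\omega)$ with $\D^z\gamma(\omega')$, counted as pairs of times. Let $K_m(w,w',z)$ be its infimum over the $\omega,\omega'$ whose windows of radius $m$ at $0$ are $w,w'$. Let $E_m$ be the set of $(w,w')$ for which $K(\cdot,\cdot,z)$ is not constant on this set of pairs, for some $z$. We abbreviate $\rho=\rho(\omega_0)$ and $\rho'=\rho(\omega_0')$.

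\begin{lem}\label{geom}
Let $\omega,\omega'$ be independent with law $\PP$, and let $W,W'$ be their windows.
\begin{itemize}
\item[(i)] $\sum_zK\le C\rho\rho'$, and $K=0$ for $|z|>C(\rho+\rho')$. A block crosses itself at most $C\rho^2$ times.
\item[(ii)] $\kappa:=\sum_z\E K=2\bar r^2/(\pi A)$.
\item[(iii)] $\PP((W,W')\in E_m)\le C\beta^m$, and $0\le\sum_z(K-K_m)\le C\rho\rho'\,1_{E_m}$.
\end{itemize}
The same holds for the planar gas, with $z\in\Z^2$.
\end{lem}

\begin{proof}
(i) A block is a union of at most $2\rho$ geodesic segments of length at most $1$. Two such segments cross a bounded number of times in the compact quotient. Also, $x$ takes its values in a compact set.

(ii) The stationary flow crosses a fixed curve of length $l$ in $\R_0/\D$ at the mean rate $\frac l{2\pi A}\int_0^{2\pi}|\sin\theta|\,d\theta=\frac{2l}{\pi A}$. By (b), one block crosses this curve $2l\bar r/(\pi A)$ times on average. Take $\gamma(\omega')$ as the curve and average over $\omega'$.

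(iii) The universal cover of the ambient surface is nonpositively curved. Consider two segments in it, and suppose that each endpoint is at distance more than $2\delta$ from the other segment. Move the four endpoints continuously, each by at most $\delta$. By convexity of the distance, no endpoint ever meets the other segment. So at each moment the segments are either disjoint or cross transversally at one interior point. Both conditions are open, so the number of crossings does not change.

By (c), if $(W,W')\in E_m$, then some vertex of one of $\gamma(\omega),\gamma(\omega')$ is within $\delta=C\beta^m$ of the other path in the quotient. We may assume $\delta\le r_0$. A block passing within $\delta$ of a given point spends time at least $\delta/2$ in the ball of radius $2\delta$ around that point. By (b), this has probability at most $C\delta$. The two paths are independent, and each has at most $1+\E\rho$ vertices on average. This proves the first claim. The second follows from (i).
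\end{proof}

Let $M_n$ be the number of self-intersections of the first $n$ blocks.

\begin{prop}\label{reduc}
In the bounded case, $\|\max_{n\le N}|M_n-\kappa V_n|\|_p\lesssim N$. In general, $M_n=\kappa V_n+O(n^{1+\eps})$ almost surely, for every $\eps>0$.
\end{prop}

\begin{proof}
Up to the self-crossings of single blocks, $M_n$ equals
$$
\sum_{0\le j<k<n}K(\sh^j\omega,\sh^k\omega,S_k-S_j).
$$
For $k\ge j+H$, the difference $S_k-S_j-Y_{j,k}$ is a function of $W_j,W_k$. So after a shift of its last variable, any function of $(W_j,W_k,S_k-S_j)$ is a kernel of radius $m$.

\emph{Bounded case.} Put $K_{-1}=0$, and let $h_m$ be the kernel given by $K_m-K_{m-1}\ge0$. By Lemma \ref{geom} and H\"older's inequality,
$$
\|h_m\|_{(p)}\lesssim(m+1)\beta^{m/(2p)},\qquad\sum_m\bar h_m=\kappa .
$$
For a pair $j<k$, let $m(j,k)=\lfloor(k-j-1)/2\rfloor$. This is the largest radius for which the two windows are disjoint, hence independent. The sum $\sum_mU_n(h_m)$ is obtained by replacing $K$ with $K_{m(j,k)}$ in the term $(j,k)$. Therefore
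$$
\Big\|\max_{n\le N}\Big|M_n-\sum_mU_n(h_m)\Big|\Big\|_p\lesssim N+\sum_{0\le j<k<N}\beta^{m(j,k)/(2p)}\lesssim N .
$$
Theorem \ref{thmG}(i) gives
$$
\sum_m\|\Delta_N(h_m)\|_p\lesssim N\sum_m(m+1)^2\beta^{m/(2p)}\lesssim N .
$$

\emph{General case.} Take the least $m$ with $\beta^m\le N^{-3}$, and let $h$ be the kernel given by $K_m1_{\{\rho,\rho'\le N\}}$. Here constants may depend on $\eps$. By (d), $\E[\rho^21_{\rho\le N}]\le CN^\eps$ and $\E[\rho1_{\rho>N}]\le CN^{\eps-1}$. Lemma \ref{geom} then yields
$$
\|h\|_{(2)}\le CHN^\eps,\qquad0\le\kappa-\bar h\le CN^{\eps-1}.
$$
Outside an event of probability $O(N^{-1/2})$, we have $\rho_j\le N$ for all $0\le j<N$, and $(W_j,W_k)\notin E_m$ whenever $0\le j$ and $j+H\le k<N$. In that case, for all $n\le N$,
$$
0\le M_n-U_n(h)\le CH\sum_{j<N}\rho_j^21_{\rho_j\le N}.
$$
The right side has mean at most $CHN^{1+\eps}$. Also, $(\kappa-\bar h)V_N\le CN^{1+\eps}$. We conclude by Theorem \ref{thmG}(ii), Markov's inequality and Borel--Cantelli along powers of $2$.
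\end{proof}

\section{Proof of Theorem \ref{thmG}}\label{secpfG}

Let $\lambda(\theta)=\E e^{i\theta\xi}$. By (e), $1-|\lambda(\theta)|\ge c\theta^2$ on $[-\pi,\pi]$, so $\sup_y\PP(S_n=y)\le C(n+1)^{-1/2}$. Expanding moments and using the Markov property gives the usual bound
\begin{equation}\label{loc}
\big\|\#\{k\in I:S_k=y\}\big\|_p\le Cp\sqrt{|I|}
\end{equation}
for every interval $I$ and every $y$. The same holds for the time-reversed walk.

\subsection{Technical lemma}
Put $\ell_b(y)=\#\{0\le a\le b:S_b-S_a=y\}$.

\begin{lem}\label{grad}
Let $I=[n,n')\subset[0,N)$ have length $d$, and let
$$
\Gamma(y)=\sum_{b\in I}\big(\ell_b(y+1)-\ell_b(y)\big).
$$
Uniformly in $y$, we have $\|\Gamma(y)\|_p\lesssim\sqrt{Nd}$ in case \textup{(i)}, and $\|\Gamma(y)\|_2\le C\sqrt{Nd}\log N$ in case \textup{(ii)}.
\end{lem}

\begin{proof}
(i) The function $|e^{i\theta}-1|^2/(\lambda(\theta)-1)$ is smooth on the circle, since the only zero of $\lambda-1$ is a double zero at $0$. So it equals $\sum_xu(x)e^{-i\theta x}$ with $u\in\ell^1$. Put $g(x)=\sum_{x'<x}u(x')$. Then
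$$
\E g(x+\xi)-g(x)=1_{x=1}-1_{x=0}.
$$
Indeed, the discrete gradients of the two sides have the same Fourier series, and both sides vanish at $-\infty$.

Let $G_b=\sum_{a=0}^bg(S_b-S_a-y)$. For $b<b'\le N$ and $Z=S_{b'}-S_b$,
$$
G_{b'}-G_b=\sum_x\ell_b(x)\big(g(x-y+Z)-g(x-y)\big)+O(b'-b).
$$
The variable $Z$ is independent of $\ell_b$, and $\sum_x|g(x+Z)-g(x)|\le|Z|\,\|u\|_1$. By \eqref{loc} and Burkholder's inequality, $\|G_{b'}-G_b\|_p\lesssim\sqrt{N(b'-b)}$.

The conditional mean of $G_{b+1}-G_b$ given $\xi_0,\dots,\xi_{b-1}$ is $g(-y)+\ell_b(y+1)-\ell_b(y)$. So $\Gamma(y)$ equals $G_{n'}-G_n-d\,g(-y)$ minus a sum of $d$ martingale differences, each of norm $\lesssim\sqrt N$. The claim follows.

(ii) Let $F_b=\sum_y\ell_b(y)e^{i\theta y}$ and $\delta=|1-\lambda(\theta)|\le2$. The partial sums of $\sum\lambda^j$ are bounded by $2/\delta$, so
\begin{equation}\label{four}
\E|F_b|^2=b+1+2\operatorname{Re}\sum_{l=1}^b\sum_{j=1}^l\lambda^j\le6(b+1)/\delta .
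\end{equation}
We claim that $\|\sum_{b\in I}F_b\|_2\le C\sqrt{Nd}/\delta$. If $d\delta\le1$, this follows from \eqref{four} and the triangle inequality. Otherwise we use $F_{b+1}=1+e^{i\theta\xi_b}F_b$, which gives
$$
(1-\lambda)\sum_{b\in I}F_b=d+F_n-F_{n'}+\sum_{b\in I}(e^{i\theta\xi_b}-\lambda)F_b .
$$
The last sum has orthogonal terms, and $\E|e^{i\theta\xi}-\lambda|^2\le2\delta$. By \eqref{four}, each of the four terms on the right has norm at most $C\sqrt{Nd}$. This proves the claim.

We also have $|\sum_{b\in I}F_b|\le N\sqrt{Nd}$. Fourier inversion now gives
$$
\|\Gamma(y)\|_2\le C\sqrt{Nd}\int_{-\pi}^\pi|\theta|\min(\theta^{-2},N)\,d\theta\le C\sqrt{Nd}\log N.\qedhere
$$
\end{proof}

\subsection{Control in $L^p$ norm}
Take $p\ge4$ in case (i) and $p=2$ in case (ii). We may assume that $\|h\|_{(p)}=1$ and that $N$ is a power of $2$. For each $y$, write Hoeffding's decomposition
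$$
h=h_0(y)+h_1(w,y)+h_2(w',y)+h_{12}(w,w',y),
$$
in which each term has mean zero in each of its window variables. Each term satisfies $\|\sum_y|h_\bullet|\|_p\le4$. For $I=[n,n')\subset[0,N)$ of length $d$, write $U_I=U_{n'}-U_n$.

We shall use the following form of Burkholder's inequality. Suppose that $Z_k$ depends only on the letters up to $k+m$, and has mean zero given the letters before $k-m$. Splitting the indices into classes modulo $H$ gives
\begin{equation}\label{burk}
\Big\|\sum_kZ_k\Big\|_p\lesssim\Big(H\sum_k\|Z_k\|_p^2\Big)^{1/2}.
\end{equation}
The same holds with time reversed.

\emph{The term $h_2$.} We have $U_I(h_2)=\sum_{k\in I}Z_k$, where
$$
Z_k=\sum_yh_2(W_k,y)\,\#\{0\le j\le k-H:Y_{j,k}=y\}.
$$
The counts depend only on the letters before $k-m$. Conditioning on $W_k$ and using \eqref{loc} gives $\|Z_k\|_p\lesssim\sqrt N$. So $\|U_I(h_2)\|_p\lesssim\sqrt{HNd}$ by \eqref{burk}.

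\emph{The term $h_1$.} We have $U_I(h_1)=\sum_{0\le j<N}Z_j$, where
$$
Z_j=\sum_yh_1(W_j,y)\,\#\{k\in I:k\ge j+H,\ Y_{j,k}=y\}.
$$
Now $\|Z_j\|_p\lesssim\sqrt d$. The reversed form of \eqref{burk} gives $\|U_I(h_1)\|_p\lesssim\sqrt{HNd}$.

\emph{The term $h_{12}$.} Put $Z_k=\sum_{0\le j\le k-H}h_{12}(W_j,W_k,Y_{j,k})$. Conditionally on $W_k$, the reversed form of \eqref{burk} applies to this sum over $j$, and gives $\|Z_k\|_p\lesssim\sqrt{HN}$. Applying \eqref{burk} in $k$ gives $\|U_I(h_{12})\|_p\lesssim H\sqrt{Nd}$.

\emph{The term $h_0$.} Let $Q_n(y)$ count the pairs $(j,k)$ occurring in $U_n$ for which $Y_{j,k}=y$. Then
$$
U_n(h_0)-\bar hQ_n(0)=\sum_yh_0(y)\big(Q_n(y)-Q_n(0)\big),\qquad\sum_y|y|\,|h_0(y)|\le1 .
$$
After a time shift by $m+1$, the increment $Q_{n'}(y)-Q_n(y)$ is the sum of $\ell_b(y)$ over an interval of at most $d$ values of $b$. So Lemma \ref{grad} bounds the increment of the left side over $I$.

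Altogether, the increment of $U_n(h)-\bar hQ_n(0)$ over $I$ has norm $\lesssim H\sqrt{Nd}$, with an extra factor $\log N$ in case (ii). Every $[0,n)$ is a disjoint union of dyadic intervals of distinct lengths. So the maximum over $n\le N$ has norm
$$
\lesssim HN\sum_{i=0}^{\log_2N}2^{i/p-i/2},
$$
with the same extra factor. The sum is bounded for $p\ge4$, and is $O(\log N)$ for $p=2$.

Finally, $Q_n(0)$ counts the pairs $m+1\le a\le b\le n-1-m$ with $S_a=S_b$. Hence $|Q_n(0)-V_n|\le HN$, and the theorem follows. \qed

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}\label{secpfAC}

We start the flow at $\varphi_ux(\omega)$, under $\Ph$. Define $n(s)$ by $t_{n(s)}\le u+s<t_{n(s)+1}$. For $s\le t$ we have $n(s)<N:=\lceil t/r_0\rceil+2$, and Lemma \ref{geom}(i) gives
\begin{equation}\label{sand}
M_{n(s)}-C\rho_0\sum_{k\le N}\rho_k\le\Nt_s\le M_{n(s)+1}.
\end{equation}
We also have
\begin{equation}\label{pos}
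X_s=S_{n(s)}+O(\rho_0+\rho_{n(s)}).
\end{equation}

\subsection{Brownian approximation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $V'_n$ count the self-intersections of the walk $S'$ of Lemma \ref{clock}. For $n\le N$ we have $|V_n-V'_n|\le(J+1)N$ and $V_{n+1}-V_n\le N$. So \eqref{sand} and Proposition \ref{reduc} give
\begin{equation}\label{step1}
\Big\|\sup_{s\le t}|\Nt_s-\kappa V'_{n(s)}|\Big\|_p\lesssim t .
\end{equation}

Let $v^2=\E\xi^2$. By Skorokhod's embedding, on an enlarged space we can write $S'_n=B^0(T_n)$, where $B^0$ is a standard Brownian motion. The pieces of $B^0$ between the times $T_n$, recentred at their starting points, are i.i.d. Each piece is stopped on leaving an independent random interval $(a,b)$. The pair $a<0<b$ is chosen with probability proportional to $(b-a)\PP(\xi=a)\PP(\xi=b)$, and the piece is trivial with probability $\PP(\xi=0)$. Thus $\E T_1=v^2$, $\|b-a\|_p\lesssim1$ and $\|T_1\|_p\lesssim1$.

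Let $\alpha^0$ be the self-intersection local time of $B^0$, and let $L^*_s$ be the supremum in space of its local time. The variable $L_1^*$ has Gaussian tails. Scaling over dyadic times therefore gives
\begin{equation}\label{Lstar}
\Big\|\sup_{s\ge0}\frac{L^*_s}{\sqrt N(1+s/N)}\Big\|_p\lesssim1 .
\end{equation}

We apply Theorem \ref{thmG} with the Brownian pieces as letters and with $m=0$. Let $\Lambda_w$ be the local time of a piece $w$, and $\xi(w)$ its endpoint. Put
$$
h(w,w',y)=\int\Lambda_w(x)\Lambda_{w'}(x-y-\xi(w))\,dx .
$$
Then $\alpha^0_{T_n}=2U_n(h)+\sum_{j<n}\int\Lambda_{w_j}^2$, where $w_j$ is the $j$-th piece. The moment bounds above and \eqref{Lstar} with $N=1$ give $\|h\|_{(p)}\lesssim1$ and $\|\int\Lambda_w^2\|_p\lesssim1$.

By Tanaka's formula, $\E\Lambda_w(x)=\E|\xi-x|-|x|$. This function is continuous, is affine between consecutive integers, and has integral $v^2$. Its $\Z$-periodization is therefore the constant $v^2$, and so $\bar h=v^4$. Theorem \ref{thmG} yields
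\begin{equation}\label{step2}
\Big\|\max_{n\le N}|\alpha^0_{T_n}-2v^4V'_n|\Big\|_p\lesssim N .
\end{equation}

It remains to compare the clocks. Lemma \ref{clock}(i) and Burkholder's inequality for $T_n-nv^2$ give
\begin{equation}\label{step3}
\Big\|\sup_{s\le t}|T_{n(s)}-v^2s/\bar r|\Big\|_p\lesssim\sqrt t .
\end{equation}
For $s<s'$ we have $\alpha^0_{s'}-\alpha^0_s\le2(s'-s)L^*_{s'}$. By \eqref{Lstar} and \eqref{step3}, replacing $T_{n(s)}$ with $v^2s/\bar r$ in $\alpha^0$ costs $\lesssim t$ in $L^p$, uniformly in $s\le t$.

Put $B_s=B^0(v^2s/\bar r)$. Then $\alpha_s=\bar r^2v^{-4}\alpha^0_{v^2s/\bar r}$. Since $\kappa=2\bar r^2/(\pi A)$, the bounds \eqref{step1} and \eqref{step2} prove the $L^p$ estimate. Markov's inequality with $p=2\log\log t$, and Borel--Cantelli along $t=2^j$, give the almost sure estimate for $\Nt_t$.

Finally, $S_n=S_{J+1}+B^0(T_{n-J-1})$ for $n>J$. Almost surely $\rho_n=O(n^\eps)$ and $T_{n(t)-J-1}=v^2t/\bar r+O(t^{1/2+\eps})$. So \eqref{pos} and the bounds on Brownian increments give $X_t-B_t=O(t^{1/4+\eps})$. In particular, the variance $v^2/\bar r$ of $B$ is $\sigma^2$.
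\end{proof}

\subsection{Arbitrary horizon}

\begin{proof}[Proof of Theorem \ref{thmC}]
Almost surely, $n(t)=t/\bar r+O(t^{1/2+\eps})$ by Lemma \ref{clock}. Also $V_{n+1}-V_n=O(n^{1/2+\eps})$, by \eqref{loc} and Borel--Cantelli. Put
$$
\Phi_n:=2V_n+n=\sum_{x\in\Z}\#\{0\le j<n:S_j=x\}^2 .
$$
By \eqref{sand} and Proposition \ref{reduc}, almost surely and for every $\eps>0$,
\begin{equation}\label{walk}
\Nt_t=\frac{\bar r^2}{\pi A}\,\Phi_{\lfloor t/\bar r\rfloor}+O(t^{1+\eps}).
\end{equation}

Let $n=\lfloor t/\bar r\rfloor$. By \eqref{pos}, with probability tending to one,
$$
|X_t-S_n|\le C\rho_0+\max_{|k-n|\le t^{2/3}}\big(|S_k-S_n|+C\rho_k\big).
$$
The maximum is $O(t^{4/9})$ in $L^{3/2}(\PP)$. So $X_t-S_n=o(\sqrt t)$ in probability. By Lemma \ref{clock}(ii), the central limit theorem for $X_t$ under $\Ph$ is equivalent to that for $S_n$ under $\PP$. When $b_t=\sqrt t$ the latter holds by (d), and otherwise the former is \cite{SV}. Thus $S_n/a_n$ converges to a standard Gaussian, with $a_n=\sigma b_{n\bar r}$.

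Apply Proposition \ref{walklim} of the appendix. We have $\bar r^2n^2/a_n\sim t^2/(\sigma b_t)$, and $\alpha$ has the law of $\alpha^0/\sigma$. Together with \eqref{walk}, this gives both assertions. The convergence is strong because every absolutely continuous initial law lifts to a law under which the distribution of $\omega$ is absolutely continuous with respect to $\PP$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secpfB}

We use the planar version of Proposition \ref{coding}. Choose a basis $(e_1,e_2)$ of its lattice with $e_2=(0,b)$, and use it to identify the lattice with $\Z^2$. A superscript $(k)$ refers to the tube $\RR^2/k\Z e_2$. All constants below are independent of $k$.

Sections \ref{secapp} and \ref{secpfAC} apply to the tube $k=1$, with $\D$ the translation by $e_1$. Passing to the tube $k$ multiplies the area by $k$ and does not change $\sigma$. So it divides $\E\alpha_t/(\pi A)$ by $k$. By Theorem \ref{thmA} for $k=1$, it suffices to prove
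\begin{equation}\label{goal}
\liminf_{t\to\infty}\frac1t\,\Eh\big[\Nt^{(k)}_t-\tfrac1k\Nt^{(1)}_t\big]\ge c\log k-C .
\end{equation}

\emph{Step 1: passing to blocks.} Let $n=\lfloor t/\bar r\rfloor$. The proof of Theorem \ref{thmA} shows that $\Eh|\Nt^{(1)}_t-M^{(1)}_n|\le Ct$. Every coincidence in the tube $k$ is also one in the tube $1$. Hence
$$
|\Nt^{(k)}_t-M^{(k)}_n|\le|\Nt^{(1)}_t-M_n^{(1)}|+C\rho_0\sum_{j\le N}\rho_j ,
$$
and the right side has mean $O(t)$.

Let $K^{(k)}_{j,j'}$ be the number of crossings of blocks $j<j'$ in the tube $k$. For $j\ge1$, put $m=\lfloor(\min(j,j'-j)-1)/2\rfloor$. Replace the planar kernel $K$ by $K_m$, and $r$ by a function of $\omega_{-m},\dots,\omega_m$. This changes $K^{(k)}_{j,j'}$ and $r$ by $O(\beta^{m/4})$ in $L^2$, and makes them independent. Therefore $|\Eh K^{(k)}_{j,j'}-\E K^{(k)}_{j,j'}|\le C\beta^{m/4}$. These errors sum to $O(n)$, as do the terms with $j=0$ and the self-crossings of blocks. With $c^{(k)}_d:=\E K^{(k)}_{0,d}$, we obtain
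\begin{equation}\label{mean}
\Eh\,\Nt^{(k)}_t=\sum_{d=1}^{n-1}(n-d)\,c^{(k)}_d+O(t).
\end{equation}

\emph{Step 2: Fourier analysis.} Let $m=\min(\lfloor(d-1)/4\rfloor,\lfloor C_1\log d\rfloor)$, with $C_1$ large. Let $f_d(y)$, $y\in\Z^2$, be the mean over both windows of the kernel given by the planar $K_m$. By Lemma \ref{geom},
$$
\sum_yf_d(y)=\kappa+O(d^{-2}),\qquad\sum_y|y|f_d(y)\le C\log(d+1),
$$
$$
c_d^{(k)}=\sum_yf_d(y)\,\PP\big(S_{d-H}\in y+\{0\}\times k\Z\big)+O(d^{-2}).
$$

Let $\lambda(\zeta)=\E e^{i\zeta\cdot\xi}$ for $\zeta=(\theta,\eta)\in(-\pi,\pi]^2$. By (d) and (e),
$$
|\lambda(\zeta)|\le e^{-c|\zeta|^2},\qquad c|\zeta|^2\le\operatorname{Re}(1-\lambda(\zeta))\le|1-\lambda(\zeta)|\le C|\zeta|^2 .
$$
Let $\nu_k$ be the measure $\frac{d\theta}{2\pi}\otimes\frac1k\sum_\eta\delta_\eta$, where the sum runs over the \emph{nonzero} $\eta\in\frac{2\pi}k\Z\cap(-\pi,\pi]$. In the Fourier inversion formula for the probability above, the frequency $\eta=0$ gives exactly $1/k$ times the probability for the tube $1$. Hence
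\begin{align*}
c_d^{(k)}-\tfrac1kc_d^{(1)}&=\int\lambda^{d-H}\sum_yf_d(y)e^{-i\zeta\cdot y}\,d\nu_k+O(d^{-2})\\
&=\kappa\int\lambda^d\,d\nu_k+O\Big(d^{-2}+\log(d+1)\int|\zeta|e^{-cd|\zeta|^2}d\nu_k\Big).
\end{align*}
Since $\frac1k\sum_{\eta\ne0}e^{-cd\eta^2}\le Cd^{-1/2}$, the last integral is $O(d^{-3/2})$. So the errors are summable in $d$, uniformly in $k$. For fixed $k$ the main terms are absolutely summable as well, and
$$
\sum_{d\ge1}\int\lambda^d\,d\nu_k=\int\Big(\operatorname{Re}\frac1{1-\lambda}-1\Big)d\nu_k\ge\frac ck\sum_{\eta\ne0}\frac1{|\eta|}-1\ge c\log k-C .
$$
With \eqref{mean}, this proves \eqref{goal}. \qed

\appendix

\section{Self-intersections of the random walk}

Statements of the following kind go back to Kesten and Spitzer \cite{KS} for convergence in law. For the iterated logarithm they go back to Chen and Li \cite{CL} and to Chen, Li and Rosen \cite{CLR}. Our walk need not be symmetric or square integrable, so we give a proof, along the same lines.

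We use one known fact \cite{Ma,CL}: for standard Brownian motion,
\begin{equation}\label{tail}
\lim_{z\to\infty}z^{-2}\log\PP(\alpha^0_1>z)=-3/2 .
\end{equation}

\begin{prop}\label{walklim}
Assume \textup{(e)}. Suppose that $S_n/a_n$ converges to a standard Gaussian, where $a_n$ is asymptotic to a multiple of $\sqrt n$ or of $\sqrt{n\log n}$. Put $c_n=n^2/a_n$. Then $(\Phi_{\lfloor ns\rfloor}/c_n)_s$ converges strongly in distribution to $(\alpha^0_s)_s$, locally uniformly. Moreover,
$$
\limsup_{n\to\infty}\frac{\Phi_n}{c_n\sqrt{\log\log n}}=\sqrt{\frac23}\qquad\text{almost surely.}
$$
\end{prop}

\begin{proof}
\emph{Convergence in law.} We have $2\pi\Phi_n=\int_{-\pi}^\pi|\sum_{j<n}e^{i\theta S_j}|^2d\theta$. Near $0$, the central limit theorem gives $1-|\lambda(\theta)|\ge c\theta^2$ in the first case, and $1-|\lambda(\theta)|\ge c\theta^2\log(1/|\theta|)$ in the second. By \eqref{four}, the frequencies $|\theta|>R/a_n$ contribute at most $Cc_n/R$ to $\E\Phi_n$, for large $n$. In particular, $\E\Phi_n\le Cc_n$.

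By the invariance principle for i.i.d.\ sums, the remaining part of $\Phi_{\lfloor ns\rfloor}/c_n$ converges, jointly in $s$, to
$$
\frac1{2\pi}\int_{-R}^R\Big|\int_0^se^{i\theta B^0_u}du\Big|^2d\theta .
$$
This increases to $\alpha^0_s$ as $R\to\infty$, so the finite-dimensional distributions converge. The processes are monotone and the limit is continuous, so the convergence is locally uniform. Changing finitely many steps changes $\Phi_n$ by $O(n)=o(c_n)$, so the convergence is strong.

\emph{Two deviation bounds.} Fix $\eps>0$. We show that for $z$ large, then $b$ large, and all $k\ge1$,
\begin{align}
\PP(\Phi_{kb}\ge zk^2c_b)&\le e^{-(3/2-\eps)z^2k},\label{up}\\
\PP(\Phi_{kb}\ge(1-3\eps)zk^2c_b)&\ge e^{-(3/2+2\eps)z^2k}.\label{low}
\end{align}

For \eqref{up}, note that $\sum_{j<b}\PP(S_j=0)\le\E\Phi_{2b}/b\le Cb/a_b$. The argument giving \eqref{loc} then yields $\|\Phi_b/c_b\|_p\le Cp$. Hence $\E\exp(s\sqrt{\Phi_b/c_b})$ tends to $\E\exp(s\sqrt{\alpha_1^0})$ for every $s$. For $s=6z^{3/2}$, \eqref{tail} bounds this limit by $\exp((9/2+o(1))z^2)$ as $z\to\infty$. By the triangle inequality in $\ell^2$, $\sqrt{\Phi_{kb}}$ is at most a sum of $k$ independent copies of $\sqrt{\Phi_b}$. Markov's inequality gives \eqref{up}.

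For \eqref{low}, let $g(x)=\sqrt{3z/2}\,/\cosh(3zx)$. Then $\int g^2=1$, $\int g^4=z$ and $\int g'^2=3z^2$. The diffusion with drift $g'/g$ is ergodic, with invariant density $g^2$. On $[0,1]$, the density of Wiener measure with respect to its law is
$$
\frac{g(B^0_0)}{g(B^0_1)}\exp\Big(\frac12\int_0^1\frac{g''}g(B^0_s)\,ds\Big).
$$
By scaling, this amounts to running the diffusion with $z=1$ for time $z^2$. Since $\int gg''=-3z^2$, the ergodic theorem gives, for large $z$,
$$
\inf_{|x|\le1/z}\PP_x\Big(\int_0^1g^2(B^0_s)\,ds>(1-\eps)z,\ |B^0_1|<\frac1{2z}\Big)\ge e^{-(3/2+\eps)z^2}.
$$
The event is open and the set of starting points is compact. So for large $b$, the invariance principle gives the same bound for $(S_{\lfloor bs\rfloor}/a_b)_{s\le1}$, with $2\eps$ in the exponent. By the Markov property, with probability at least $e^{-(3/2+2\eps)z^2k}$,
$$
\sum_{j<kb}g^2(S_j/a_b)\ge(1-\eps)zkb .
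$$
Since $\sum_xg^4(x/a_b)\sim za_b$, Cauchy--Schwarz gives \eqref{low}.

\emph{Conclusion.} Take $k\sim\delta\log\log n$ and $b\sim n/k$. Then $zk^2c_b\sim z\sqrt\delta\,c_n\sqrt{\log\log n}$.

If $(3/2-\eps)z^2\delta>1$, the bound \eqref{up} is summable along geometric sequences of $n$. As $\Phi_n$ is increasing, taking the ratio close to $1$ shows that the limsup is at most $z\sqrt\delta$.

If $(3/2+2\eps)z^2\delta<1$, apply \eqref{low} to the independent pieces of the walk on the intervals $[R^{i-1},R^i)$. The probabilities are not summable, and $\Phi_{R^i}$ dominates the count of the corresponding piece. The second Borel--Cantelli lemma and $R\to\infty$ show that the limsup is at least $(1-3\eps)z\sqrt\delta$.

Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
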